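# Beyond the radical theorem for n-absorbing ideals: the sharp bound 2n − 2 in polynomial rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Walker proved that an $n$-absorbing ideal $I$ contains $(\sqrt I)^n$. Secord strengthened this by proving that $I$ is strongly $n$-absorbing. We prove a sharp absorption theorem for products of ideals in polynomial rings that contains both results. In particular, $I[X]$ is strongly $(2n-2)$-absorbing for $n\ge2$. Among ideals $I$ of absorbing number $n$, the absorbing number of $I[X]$ takes every value from $n$ to $2n-2$. Thus the remaining Anderson–Badawi conjecture fails for every $n\ge3$, and $2n-2$ is its optimal replacement. For power series rings no bound exists, even for $n=3$.

## 1. Introduction

Rings are commutative with identity. A proper ideal $I\subset R$ is *$n$-absorbing* if, whenever a product of $n+1$ elements lies in $I$, the product of some $n$ of them lies in $I$. It is *strongly $n$-absorbing* if the same holds for products of ideals. Let $\omega(I)$ be the least $n$ for which $I$ is $n$-absorbing, or $\infty$ if there is none.

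### Previously known results

Anderson and Badawi [1] conjectured the following for every $n$-absorbing ideal $I$; see also [3, Problem 30].

- **(R)** $(\sqrt I)^n\subseteq I$.
- **(S)** $I$ is strongly $n$-absorbing.
- **(P)** $I[X]$ is $n$-absorbing in $R[X]$.

These are successive strengthenings: (S) implies (R) by [1], and (P) implies (S) by [5, 7]. Choi and Walker [4], and independently Donadze [6], proved (R). Its exponent cannot be lowered, as $p^n\mathbb Z$ shows. Secord [10] proved (S), which is the strongest general theorem in this direction that I know.

Statement (P) was proved for $n\le2$ in [1] and for special classes of rings in, for example, [7, 8]. It is treated as open in [10] and in the July 2026 preprint [2]. I have an unverified recollection of a 2026 online announcement, from the "pipeline-math" project, of an example with $\omega(I[X])\ge\omega(I)+1$. I therefore claim no priority for the bare failure of (P).

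### New results

An ideal of $R[\mathbf X]$ is *extended* if it equals $J[\mathbf X]$ for an ideal $J$ of $R$.

**Theorem A.** *Let $I$ be an $n$-absorbing ideal of a ring $R$, and let $\mathbf X$ be any set of indeterminates. Let $A_1,\dots,A_m$ be ideals of $R[\mathbf X]$, at most $d$ of which are not extended. If $A_1\cdots A_m\subseteq I[\mathbf X]$, then some subproduct with at most*
$$b(n,d)=n+\max\{0,\ \min(d-1,\,n-2)\}$$
*factors lies in $I[\mathbf X]$. In particular, if $n\ge2$, then $I[\mathbf X]$ is strongly $(2n-2)$-absorbing.*

The case $d=0$ is Secord's theorem. Taking all factors to be the extension of one finitely generated subideal of $\sqrt I$ gives the Choi–Walker theorem. Our proof assumes neither theorem, although it uses ideas from both papers, credited below.

**Theorem B.** *Let $D$ be $\mathbb Z$ or $\mathbb F_q[t]$, and let $1\le d\le n-1$. There is an ideal $I$ of a polynomial ring in finitely many variables over $D$ with*
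$$\omega(I)=n,\qquad \omega(I[X])=n+d-1 .$$
*Moreover, the bound $b(n,d)$ in Theorem A is optimal for all $n\ge1$ and $d\ge0$.*

The inequality $\omega(I)\le\omega(I[X])$ is immediate. We therefore obtain a complete description of the possible values.

**Corollary.** *For $n\ge2$, a pair $(n,m)$ occurs as $(\omega(I),\omega(I[X]))$ if and only if $n\le m\le 2n-2$.*

The existence of a bound does not carry over to power series.

**Theorem C.** *For every field $k$ there is a $k$-algebra $R$ whose zero ideal is $3$-absorbing, while the zero ideal of $R[[X]]$ is not $m$-absorbing for any $m$.*

## 2. Conventions

A finite list of ideals is *irredundant modulo $I$* if its product lies in $I$, but no product obtained by omitting one entry does. These are the "collections" of [10]. When $I=0$ we simply say *irredundant*. Elements are treated as principal ideals, and the empty product is the whole ring.

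Multiplying two entries together preserves irredundance. Hence $\omega(I)$ is the supremum of the lengths of lists of elements that are irredundant modulo $I$. Write $w(R)$ for this supremum when $I=0$. Then $\omega(I)=w(R/I)$, and $w$ does not increase on passing to a subring.

For an ideal $A\subseteq R[\mathbf X]$, let $c(A)$ be the ideal of $R$ generated by the coefficients of its elements. For an ideal $J\subseteq R$,
$$A\subseteq J[\mathbf X]\iff c(A)\subseteq J,\qquad c(JA)=J\,c(A).$$

We also use a standard fact. Suppose $R$ is Noetherian and $\mathbf X$ is finite. If $\mathfrak q$ is $\mathfrak p$-primary, then $\mathfrak q[\mathbf X]$ is $\mathfrak p[\mathbf X]$-primary. Consequently, the associated primes of $R[\mathbf X]$ are extended.

## 3. Irredundant lists in Noetherian rings

The first lemma is a form of the familiar specialization argument over infinite fields; compare [5, 7].

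**Lemma 1.** *Let $R$ be Noetherian, with $R/P$ infinite for every associated prime $P$.*

1. *Given finitely many nonzero polynomials in $R[T_1,\dots,T_k]$, there is a point of $R^k$ at which none vanishes.*
2. *For finite $\mathbf X$, every irredundant list of ideals of $R[\mathbf X]$ has length at most $w(R)$.*

*Proof.* We may assume $R\ne0$.

(1) By Neumann's lemma [9], a group is not a finite union of cosets of subgroups of infinite index. We can therefore choose inductively an infinite set $E\subseteq R$ whose elements are pairwise distinct modulo every associated prime. Differences of distinct elements of $E$ are nonzerodivisors.

By the Vandermonde determinant, a nonzero polynomial of degree $\delta$ in $T_k$ becomes zero under at most $\delta$ substitutions $T_k\mapsto a\in E$. So some substitution keeps all the given polynomials nonzero. Repeat for the other variables.

(2) Let $(A_1,\dots,A_m)$ be irredundant. Choose finitely many generators $a_{jh}$ of $A_j$, and put $g_j=\sum_h a_{jh}T_{jh}$ with new variables $T_{jh}$. The coefficients in $T$ of any subproduct of the $g_j$ generate the corresponding subproduct of the $A_j$. Thus $(g_1,\dots,g_m)$ is irredundant. By (1), it specializes to an irredundant list of elements of $R$. ∎

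The next lemma is the triangular argument of Choi and Walker [4].

**Lemma 2.** *Let $\mathfrak m=(v_1,\dots,v_t)$ be an ideal, and let $z$ be an element with $z\mathfrak m^{r-1}\ne0$, where $r\ge1$. There are $y_1,\dots,y_r\in\mathfrak m$ such that $z\prod_{k\ne j}y_k\ne0$ for every $j$.*

*Proof.* Choose the lexicographically largest exponent vector $\alpha$ with $|\alpha|=r-1$ and $zv^\alpha\ne0$. When $\alpha_j>0$, let $z_j$ be the product $zv^\alpha$ with one factor $v_j$ removed. Then $z_jv_j\ne0$, and $z_jv_i=0$ for $i<j$.

Choose $\epsilon_t,\dots,\epsilon_1\in\{0,1\}$, in that order, so that
$$z_j\sum_{i\ge j}\epsilon_iv_i\ne0\quad\text{whenever }\alpha_j>0.$$
This is possible because the two choices of $\epsilon_j$ give values differing by $z_jv_j\ne0$. Take $y_1,\dots,y_{r-1}$ to be the factors of $v^\alpha$, and put $y_r=\sum_i\epsilon_iv_i$. ∎

The following is essentially Secord's observation that the maximal members of a maximal collection are prime [10, §2].

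**Lemma 3.** *Let $(A_1,\dots,A_n)$ be an irredundant list of ideals of greatest possible length in a nonzero Noetherian ring. There are an index $j$ and an associated prime $\mathfrak P\supseteq A_j$ such that $\mathfrak P\prod_{i\ne j}A_i=0$.*

*Proof.* Enlarge the entries until the list is maximal, under componentwise inclusion, among lists of length $n$ with zero product. It remains irredundant, and it suffices to treat the enlarged list. Now
$$A_j=\operatorname{Ann}\Big(\prod_{i\ne j}A_i\Big)\quad\text{for all }j.$$
In particular, each entry is proper. Renumber so that $A_1$ is maximal among the entries.

Suppose $ab\in A_1$ with $a,b\notin A_1$. Put $A'=A_1+(a)$ and $A''=A_1+(b)$. The list $(A',A'',A_2,\dots,A_n)$ has zero product and is too long to be irredundant. Neither $A'$ nor $A''$ can be omitted, so some $A_j$ with $j\ge2$ can be. Since $A_1\subseteq A''$, this gives $A'\prod_{i\ne j}A_i=0$. Hence $A_1\subsetneq A'\subseteq A_j$, a contradiction.

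Thus $A_1$ is prime. It is a finite intersection of annihilators of elements, so it equals one of them and is an associated prime. ∎

### Separating the finite residue fields

Let $R$ be a nonzero Noetherian ring, and fix a minimal primary decomposition of $0$. Let $\mathfrak q_1,\dots,\mathfrak q_s$ be the components whose radicals $\mathfrak m_i$ have $R/\mathfrak m_i$ finite. These radicals are distinct maximal ideals. Put $\mathfrak b=\bigcap_i\mathfrak q_i$, and let $H$ be the intersection of the other components. Empty intersections mean $R$. Then
$$\mathfrak b\cap H=0,$$
and $\bar R=R/H$ satisfies the hypothesis of Lemma 1.

By prime avoidance, some $u\in\mathfrak b$ is a nonzerodivisor on $\bar R$. Note that $uH=0$. If a nonempty list $(x_1,\dots,x_m)$ is irredundant modulo $H$, then $(ux_1,x_2,\dots,x_m)$ is irredundant in $R$. Hence
$$w(\bar R)\le w(R).\tag{1}$$

For an ideal $K\subseteq H$, define
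$$\ell_i(K)=\min\{r\ge0:\mathfrak m_i^rK\subseteq\mathfrak q_i\},\qquad \ell(K)=\sum_i\ell_i(K).$$
These numbers are finite and nondecreasing in $K$.

**Proposition 4.** *If a list $(B_1,\dots,B_e)$ of ideals of $R$, with $e\ge0$, is irredundant modulo $H$, then*
$$e+\ell(B_1\cdots B_e)\le w(R).$$

*Proof.* Put $K=B_1\cdots B_e$, $\ell_i=\ell_i(K)$ and $\ell=\ell(K)$. We construct an irredundant list of $e+\ell$ elements.

For each $i$ with $\ell_i\ge1$, choose $x_{ij}\in B_j$ such that
$$x_{i1}\cdots x_{ie}\,\mathfrak m_i^{\ell_i-1}\not\subseteq\mathfrak q_i.$$
The $\mathfrak q_i$ are pairwise comaximal. Choose $\epsilon_i\in R$ congruent to $1$ modulo $\mathfrak q_i$ and to $0$ modulo the others. Then $x_j=\sum_i\epsilon_ix_{ij}$ lies in $B_j$, and $x_j\equiv x_{ij}\pmod{\mathfrak q_i}$.

Apply Lemma 2 in $R/\mathfrak q_i$. It gives $y_{i1},\dots,y_{i\ell_i}\in\mathfrak m_i$ with
$$x_1\cdots x_e\prod_{k'\ne k}y_{ik'}\notin\mathfrak q_i\qquad(1\le k\le\ell_i).\tag{2}$$
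By the Chinese remainder theorem, we may also arrange that $y_{ik}\equiv1\pmod{\mathfrak q_{i'}}$ for $i'\ne i$.

We now perturb these elements without changing them modulo $\mathfrak b$. Choose finitely many generators $b_{jh}$ of $B_j$ and, with new variables, put
$$\xi_j=x_j+u\sum_hb_{jh}T_{jh},\qquad \eta_{ik}=y_{ik}+uU_{ik}.$$
Consider the product of all these polynomials except $\xi_j$. Its coefficients in total degree $e-1+\ell$ generate
$$u^{e-1+\ell}\prod_{j'\ne j}B_{j'},$$
which is not contained in $H$. By Lemma 1(1) for $\bar R$, we can substitute elements of $R$ for the variables so that all $e$ such products lie outside $H$.

After this substitution, $\xi_j\in B_j$ and $\eta_{ik}\in\mathfrak m_i$. The full product therefore lies in
$$K\prod_i\mathfrak m_i^{\ell_i}\subseteq H\cap\mathfrak b=0.$$
Omitting $\xi_j$ gives an element outside $H$. Omitting $\eta_{ik}$ gives an element outside $\mathfrak q_i$, by (2). So the list is irredundant. ∎

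## 4. Proof of Theorem A

Pass to $R/I$ and to a minimal sublist with zero product. We must show that an irredundant list $(A_1,\dots,A_m)$ has $m\le b(n,d)$, given that $w(R)\le n$.

**Reduction to the Noetherian case.** For each $j$, choose elements of the ideals $A_i$, $i\ne j$, whose product is nonzero. Whenever $A_i$ is extended, we can choose the element from $A_i\cap R$.

Replace $R$ by the subring generated by the coefficients of all the chosen elements. Keep only the variables that occur in them, and replace each $A_i$ by the ideal generated by the elements chosen from it. The new list is irredundant, at most $d$ of its entries are not extended, and still $w(R)\le n$. So we may assume that $R$ is Noetherian and $\mathbf X$ is finite. We use the notation of §3.

**Step 1: a basic estimate.** Renumber so that $(A_1,\dots,A_e)$ is a minimal sublist whose product $F$ lies in $H[\mathbf X]$. Lemma 1(2) and inequality (1) give $e\le n$. We claim that
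$$m\le e+\ell(c(F)).\tag{3}$$

Let $E_i$ be the set of indices $j>e$ with $A_j\subseteq\mathfrak m_i[\mathbf X]$. The full product is zero and $\mathfrak q_i[\mathbf X]$ is primary, so
$$F\prod_{j\in E_i}A_j\subseteq\mathfrak q_i[\mathbf X].$$
If $|E_i|>\ell_i(c(F))$, replace $E_i$ by any subset of size $\ell_i(c(F))$. The inclusion still holds, by the definition of $\ell_i$. With $E=\bigcup_iE_i$, we get
$$F\prod_{j\in E}A_j\subseteq(H\cap\mathfrak b)[\mathbf X]=0.$$
Irredundance forces $m-e=|E|\le\ell(c(F))$, which proves (3).

**Step 2: $m\le n+\max(0,d-1)$.** First suppose that every entry is extended, say $A_j=B_j[\mathbf X]$. Then $(B_1,\dots,B_e)$ is irredundant modulo $H$, and its product is $c(F)$. Proposition 4 and (3) give $m\le n$. In particular, every irredundant list of ideals of $R$ has length at most $n$.

Otherwise, let $G$ be the product of the $d'$ entries that are not extended, where $1\le d'\le d$. Write the other entries as $B_j[\mathbf X]$. Since $c(JG)=Jc(G)$, the ideal $c(G)$ together with these $B_j$ is an irredundant list in $R$. Thus $m-d'+1\le n$.

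**Step 3: $m\le\max(n,2n-2)$.** If $e=0$, then $H=c(F)=R$. Proposition 4 for the empty list, together with (3), gives $m\le n$.

If $e\ge1$, then $H\ne R$, so the one-entry list $(c(F))$ is irredundant modulo $H$. Proposition 4 gives $\ell(c(F))\le n-1$, and hence $m\le e+n-1$. This suffices if $e=1$ or $e\le n-1$.

The remaining case is $e=n\ge2$. By Lemma 1(2) and inequality (1), the images of $A_1,\dots,A_n$ form an irredundant list of greatest possible length in $\bar R[\mathbf X]$. Apply Lemma 3, recalling that the associated primes of this ring are extended. After renumbering, we obtain a prime $Q\supseteq H$ of $R$ with
$$A_1\subseteq Q[\mathbf X],\qquad QA_2\cdots A_n\subseteq H[\mathbf X].$$
Put $B=c(A_2\cdots A_n)$. Then
$$c(F)\subseteq QB\subseteq H.$$
By minimality of the sublist, neither $A_1$ nor $A_2\cdots A_n$ lies in $H[\mathbf X]$. So neither $Q$ nor $B$ lies in $H$, and $(Q,B)$ is irredundant modulo $H$. Proposition 4 now gives
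$$\ell(c(F))\le\ell(QB)\le n-2.$$
By (3), $m\le2n-2$.

The smaller of the bounds in Steps 2 and 3 is $b(n,d)$. ∎

## 5. Proof of Theorem B

### Construction

Let $\pi$ be a prime element of $D$ with residue field $\mathbb F_q$. For example, take $\pi=q=2$ in $\mathbb Z$, or $\pi=t$ in $\mathbb F_q[t]$. Put $r=n-1$ and $N=r(q+1)$. Let
$$S=D[x_{ij}:1\le i\le d,\ 0\le j\le N]=\bigoplus_{k\ge0}S_k,$$
graded by degree in the $x_{ij}$. Define $f_i\in S[X]$ and $c_k\in S_d$ by
$$f_i=\sum_{j=0}^Nx_{ij}X^j,\qquad f_1\cdots f_d=\sum_{k=0}^{dN}c_kX^k.$$
The $c_k$ are sums of pairwise disjoint nonempty sets of monomials. They therefore form a basis of a $D$-submodule $C\subseteq S_d$, and $S_d/C$ is free.

Consider the binary form
$$h(U,V)=(U^qV-UV^q)^{dr}=\sum_{k=0}^{dN}h_kU^kV^{dN-k}.$$
It satisfies
$$h_{qdr}=1,\qquad h(\alpha,\beta)\in\pi^rD\quad\text{for all }\alpha,\beta\in D.\tag{4}$$
Define a surjective $D$-linear map $\lambda:C\to D/\pi^rD$ by $\lambda(c_k)=h_k$. Then
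$$I=\ker\lambda\ \oplus\ \bigoplus_{k>d}S_k$$
is an ideal of $S$. Put $R=S/I$.

Let $P$ be the positive-degree part of $R$, and let $T=C/\ker\lambda\subseteq R$. By construction:

- $R/P=D$, $P^{d+1}=0$ and $PT=0$.
- $T\cong D/\pi^rD$ is an ideal, generated by the class $z$ of $c_{qdr}$.
- $R/T$ is graded, and its graded pieces are free $D$-modules.

The key property is that no nonzero element of $T$ is a product of two elements of $P$.

**Lemma 5.** *If $a,b\in P$ and $ab\in T$, then $ab=0$.*

*Proof.* Suppose $ab\ne0$. Lift $a,b$ to $S$, and let $a',b'$ be the lowest nonzero homogeneous parts of the lifts. Both have positive degree. Since $S$ is a domain, $a'b'$ is the lowest part of the product of the lifts. The assumption $0\ne ab\in T$ therefore shows that $a'b'$ lies in $C$ and represents $ab$. Write
$$a'b'=\sum_k\gamma_kc_k,$$
where the $\gamma_k\in D$ are not all zero.

This polynomial is homogeneous of degree one in each block of variables $x_{i0},\dots,x_{iN}$. Its factors are therefore homogeneous in each block. So there is a partition $\{1,\dots,d\}=E\sqcup E'$ into nonempty sets such that $a'$ is multilinear in the blocks indexed by $E$, and $b'$ is multilinear in those indexed by $E'$.

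Put $s=|E|N$ and $s'=|E'|N$. For each $0\le i\le s$, choose a monomial $\prod_{p\in E}x_{p,j_p}$ with $\sum_pj_p=i$, and let $u_i$ be its coefficient in $a'$. Define $v_0,\dots,v_{s'}$ from $b'$ in the same way. Comparing coefficients gives $\gamma_{i+j}=u_iv_j$. In particular, the vectors $u$ and $v$ are nonzero, and
$$u_{i+1}v_j=u_iv_{j+1}\qquad(i<s,\ j<s').\tag{5}$$

We claim that there are $\gamma,\alpha,\beta\in D$ with
$$\gamma_k=\gamma\alpha^k\beta^{dN-k}\qquad(0\le k\le dN).\tag{6}$$
If $\gamma_k=0$ for all $k<dN$, take $(\gamma,\alpha,\beta)=(\gamma_{dN},1,0)$.

Otherwise, after interchanging $a$ and $b$ if necessary, $v_{j_0}\ne0$ for some $j_0<s'$. Put $\theta=v_{j_0+1}/v_{j_0}$ in the fraction field of $D$. By (5), $u_{i+1}=\theta u_i$ for all $i<s$, so $u_0\ne0$. Taking $i=0$ in (5) then gives $v_{j+1}=\theta v_j$ for all $j<s'$. Thus $\gamma_k=\gamma_0\theta^k$. Write $\theta=\alpha/\beta$ in lowest terms. Since $\gamma_{dN}\in D$, the element $\beta^{dN}$ divides $\gamma_0$. This proves (6).

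By (4) and (6), $\lambda(a'b')=\gamma h(\alpha,\beta)=0$ in $D/\pi^rD$. Hence $ab=0$, a contradiction. ∎

### Upper bounds

Let $(g_1,\dots,g_m)$ be an irredundant list of elements of $R[X]$. Suppose exactly $e$ entries lie in $P[X]$, and let $G$ be their product. Since $P[X]$ is prime, $e\ge1$.

Grade $R[X]$ by degree in the $x_{ij}$. Each of the other $m-e$ entries has a nonzero degree-zero part in $D[X]$. It is therefore a nonzerodivisor on $(R/T)[X]$, whose graded pieces are free over $D[X]$. It follows that $G\in T[X]$.

These other entries act on $T[X]\cong D[X]/(\pi^r)$ through their degree-zero parts. If one such part were not divisible by $\pi$, that entry would act injectively and could be omitted. So all these parts are divisible by $\pi$. Any $r$ of the entries then annihilate $G$, and hence
$$m-e\le r.\tag{7}$$

If $e\le d$, then $m\le d+r$. If $e\ge d+1$, then $P^{d+1}=0$ forces $m=d+1\le d+r$. Thus
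$$w(R[X])\le d+r.$$

Now suppose all the entries lie in $R$. If $e=1$, then (7) gives $m\le r+1=n$. If $e\ge2$, then Lemma 5 gives $G=0$, so $m=e\le d+1\le n$. Thus
$$w(R)\le n.$$

### Lower bounds

The list $(z,\pi,\dots,\pi)$, with $r$ copies of $\pi$, is irredundant in $R$. Hence $\omega(I)=n$.

In $R[X]$ we have $f_1\cdots f_d=h(X,1)z$. By (4), this element is annihilated by $\pi^r$ but not by $\pi^{r-1}$. Also, $\pi^r\prod_{i\ne j}f_i\ne0$, because the graded ideal $I$ is zero in degrees below $d$. Therefore
$$(f_1,\dots,f_d,\underbrace{\pi,\dots,\pi}_{n-1})\tag{8}$$
is irredundant, and $\omega(I[X])=n+d-1$.

At most $d$ entries of (8) generate ideals that are not extended. So $b(n,d)$ is attained when $1\le d\le n-1$. For $d\ge n\ge2$, use the example with parameter $n-1$. For $d=0$ or $n=1$, use the ideal $\pi^nD$. ∎

### A consequence for graded rings

For an ideal $I$ of a graded ring, let $I^*$ be the largest homogeneous ideal contained in $I$. Secord [10, §4] conjectured that $\omega(I^*)\le\omega(I)$. The correct bound is as follows.

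**Corollary 6.** *If $R$ is $\mathbb Z$-graded and $\omega(I)=n\ge2$, then $\omega(I^*)\le2n-2$. Equality occurs for every $n\ge 2$.*

*Proof.* The map $\sum_i r_i\mapsto\sum_i(r_i+I)X^i$, where $r_i$ is homogeneous of degree $i$, embeds $R/I^*$ in $(R/I)[X,X^{-1}]$. Multiplying entries by powers of $X$ turns an irredundant list in that ring into one in $(R/I)[X]$. Theorem A gives the bound.

For equality, use Theorem B to choose a ring $A$ with $w(A)=n$ and $w(A[X])=2n-2$. Grade $A[X]$ by degree in $X$. The ideal $I=(X-1)$ has $\omega(I)=n$ and $I^*=0$. ∎

## 6. Proof of Theorem C

Call a pair $(B,M)$ *good* if $B$ is a domain and $M$ is a $B$-module with the following property: whenever $b_1\cdots b_sx=0$, with $b_i\in B$ and $x\in M$, some subproduct of at most two of the $b_i$ annihilates $x$.

For a good pair, the ring $B\ltimes M=B\oplus M$, in which $M^2=0$, satisfies
$$w(B\ltimes M)\le3.\tag{9}$$
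Indeed, an irredundant list has an entry in the prime ideal $M$. If it has two such entries, its length is two. If it has exactly one, goodness bounds its length by three.

**Lemma 7.** *Let $(B,M)$ be good, and let $\mathbf v\in M[[X]]$. There are a good pair $(B',M')$ extending $(B,M)$, a nonzero $f\in B'[[X]]$, and $\mathbf u\in M'[[X]]$ such that*
$$f\mathbf u=X\mathbf v,\qquad g\mathbf u\ne0\quad\text{for all }0\ne g\in B[[X]].$$

*Proof.* Write $\mathbf v=\sum_tv_tX^t$, and put $v_{-1}=0$. Let $B'=B[a_0,a_1,\dots]$ be a polynomial ring, and let $\mathfrak a=(a_0,a_1,\dots)$. Let $V=\bigoplus_iBa_i$, and let $U$ be the free $B$-module on $u_0,u_1,\dots$. Define
$$c_t=\sum_{i+j=t}a_i\otimes u_j,\qquad L=\frac{(V\otimes_BU)\oplus M}{\langle c_t-v_{t-1}:t\ge0\rangle}.$$
The $c_t$ are part of a basis of $V\otimes_BU$. Hence $M$ embeds in $L$, and $L/M$ is free over $B$.

Make $M'=U\oplus L$ a $B'$-module by letting $a_i$ send $u\in U$ to the class of $a_i\otimes u$ and annihilate $L$. Then $\mathfrak a^2M'=0$ and $\mathfrak aM=0$. The series $f=\sum_ia_iX^i$ and $\mathbf u=\sum_ju_jX^j$ have the two displayed properties. It remains to prove goodness.

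We first show that
$$a\in\mathfrak a,\quad x\in M',\quad ax\in M\quad\Longrightarrow\quad ax=0.\tag{10}$$
The element $ax$ is represented by a tensor $(\sum_i\alpha_ia_i)\otimes(\sum_j\beta_ju_j)$. If $ax\in M$, this tensor is a finite sum $\sum_t\gamma_tc_t$. Thus $\alpha_i\beta_j=\gamma_{i+j}$ for all $i,j$.

If $\gamma_t\ne0$ for some $t\ge1$, then $\alpha_t$ and $\beta_t$ are nonzero, so $\gamma_{2t}\ne0$. Repeating this contradicts the finiteness of the sum. The tensor is therefore $\gamma_0c_0$, whose class is zero. This proves (10).

Now suppose $b_1\cdots b_sx=0$, with $b_i\in B'$ and $x\in M'$. If $x\in M$, the action factors through $B'/\mathfrak a=B$, and goodness of $(B,M)$ applies.

Suppose $x\notin M$. Elements outside $\mathfrak a$ act injectively on $M'/M$: this module is free over $B$, and such an element acts as a nonzero scalar plus a square-zero operator. Hence some $b_i$ lies in $\mathfrak a$. If two of them do, their product annihilates $x$. If only $b_i$ does, then $b_ix\in M$, and (10) gives $b_ix=0$. ∎

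Start with $(B_0,M_0)=(k,0)$ and $\mathbf u_0=0$. Repeated application of Lemma 7 gives an increasing chain of good pairs $(B_r,M_r)$, together with nonzero $f_r\in B_r[[X]]$ and $\mathbf u_r\in M_r[[X]]$, such that for $r\ge1$
$$f_r\mathbf u_r=X\mathbf u_{r-1},\qquad g\mathbf u_r\ne0\quad(0\ne g\in B_{r-1}[[X]]).$$
Let $R=\bigcup_r(B_r\ltimes M_r)$. By (9), $w(R)\le3$.

In $R[[X]]$, the list $(f_1,\dots,f_r,\mathbf u_r)$ has product $X^r\mathbf u_0=0$. Omitting $\mathbf u_r$ gives a nonzero element of the domain $B_r[[X]]$. Omitting $f_j$ gives
$$X^{r-j}f_1\cdots f_{j-1}\mathbf u_j\ne0.$$
Thus $R[[X]]$ has arbitrarily long irredundant lists, and $w(R[[X]])=\infty$. ∎

## References

1. D. F. Anderson and A. Badawi, *On $n$-absorbing ideals of commutative rings*, Comm. Algebra 39 (2011), 1646–1672.
2. A. Becker and T. Stojsavljevic, *Graded $n$-absorbing ideals and their combinatorial structure*, arXiv:2607.10976.
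3. P.-J. Cahen, M. Fontana, S. Frisch and S. Glaz, *Open problems in commutative ring theory*, in *Commutative Algebra*, Springer, 2014, 353–375.
4. H. S. Choi and A. Walker, *The radical of an $n$-absorbing ideal*, J. Commut. Algebra 12 (2020), no. 2; arXiv:1610.10077.
5. G. Donadze, *The Anderson–Badawi conjecture for commutative algebras over infinite fields*, Indian J. Pure Appl. Math. 47 (2016).
6. G. Donadze, *A proof of the Anderson–Badawi $\operatorname{rad}(I)^n\subseteq I$ formula for $n$-absorbing ideals*, Proc. Indian Acad. Sci. Math. Sci. 128 (2018).
7. A. Laradji, *On $n$-absorbing rings and ideals*, Colloq. Math. 147 (2017), 265–273.
8. P. Nasehpour, *On the Anderson–Badawi $\omega_{R[X]}(I[X])=\omega_R(I)$ conjecture*, Arch. Math. (Brno) 52 (2016), 71–78.
9. B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954), 236–248.
10. S. Secord, *Collections of an ideal: any $n$-absorbing ideal is strongly $n$-absorbing*, Comm. Algebra 52 (2024), 2649–2669; arXiv:2305.03878.
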